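\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{exem}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qp}{\QQ_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OF}{\OO_F}
\newcommand{\OC}{\OO_C}
\newcommand{\Cb}{C^{\flat}}
\newcommand{\Ob}{\OO^{\flat}}
\newcommand{\mb}{\mathfrak{m}^{\flat}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
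\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\loc}{\mathrm{ll}}

\begin{document}

\title{A criterion for CM lifting of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which abelian varieties over $\overline{\FF}_p$ lift, without
isogeny, to CM abelian varieties in characteristic zero, in two cases:
abelian surfaces, for every $p$; and Newton polygons without repeated
non-ordinary simple factors, under an explicit condition on $p$ and the slopes.
The condition holds for all large $p$ when the denominators of the slopes are
prime powers, and when the dimension is at most $11$.
Under the same condition, the number of simple $p$-divisible groups of height
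$n$ and dimension $d$ that have a CM lifting is the rational Catalan number
$\frac1n\binom nd$.
The main tool is a reduction theorem: reflex norms of units act integrally on
the special fibre of every CM $p$-divisible group, however small its own
endomorphism ring may be.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article is about the reductions modulo $p$ of abelian varieties with
complex multiplication. For a large class of Newton polygons we give a
necessary and sufficient condition for an abelian variety over
$\overline{\FF}_p$ to be such a reduction. The necessity comes from a lower
bound for the endomorphism ring of the reduction. This bound holds for every
prime and every CM type, and it can be used apart from the classification.

By Deuring \cite{D}, every elliptic curve over $\overline{\FF}_p$ has a CM
lifting. By Honda--Tate theory, the same holds for abelian varieties up to
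isogeny. Oort \cite{O} asked what happens when no isogeny is allowed. He showed
that an abelian variety of dimension $g$ and $p$-rank at least $g-1$ always has
a CM lifting, and that for $g\geq3$ there are counterexamples in every smaller
$p$-rank. Chai, Conrad and Oort \cite{CCO} found more counterexamples, including
supersingular ones, by showing that the reduction of a CM $p$-divisible group
has a small field of definition. Kisin, Lam, Shankar and Srinivasan \cite{KLSS}
proved that each isogeny class of $p$-divisible groups contains only finitely
many groups with a CM lifting.

Less is known about which groups these are. Jing \cite{J} studied abelian
varieties with an action of the full ring of integers of a CM field $L$ of degree
$2g$. He proved that they lift if every $p$-adic place of the real subfield is
either inert in $L$, or split with ramification index less than $p-1$, and he
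showed that the action of $L$ does not always lift. Recently Yang \cite{Ya}
lifted the simple superspecial surfaces over $\FF_p$, as a step towards
deciding the question for all simple surfaces over $\FF_p$. To our knowledge, a
necessary and sufficient condition was not known for any Newton polygon of
$p$-rank at most $g-2$.

We fix some notation in order to state the results. Let $C$ be the completion
of $\overline{\QQ}_p$, let $k=\overline{\FF}_p$ be its residue field, and put
$W=W(k)$. A \emph{CM algebra} is a product of CM fields.

\begin{defi}\label{deflift}
A \emph{CM lifting} of an abelian variety $B/k$ of dimension $g$ is an abelian
scheme $A/\OC$ with $A_k\cong B$, such that $\End^0(A)$ contains a CM algebra of
degree $2g$. A \emph{CM lifting} of a $p$-divisible group $X/k$ of height $h$ is
a $p$-divisible group $Y/\OC$ with $Y_k\cong X$, such that $\End^0(Y)$ contains
an \'etale $\Qp$-algebra of degree $h$.\footnote{In \cite[1.8.5]{CCO} the base is
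any local domain of characteristic $0$. Such a lifting descends to a
localization of a finitely generated subring, and this ring has a local
homomorphism to $\OC$. So it gives a lifting in our sense, with the same CM
algebra. The liftings that we construct are defined over finite extensions of
$W$.}
\end{defi}

We write $X^{\loc}$ for the local-local part of $X$. For $0<d<n$ coprime, a
simple $p$-divisible group of \emph{slope} $d/n$ has height $n$ and dimension
$d$.

\begin{defi}\label{defgood}
We call $X$ \emph{multiplicity free} if $X^{\loc}$ is isogenous to a product of
simple groups with distinct slopes. We then call $p$ \emph{good} for $X$ if
\begin{enumerate}[label=--]
\item $p>D+1$, where $D$ is the least common multiple of the denominators of
the slopes;
\item for every slope $d/n$ of $X^{\loc}$, in lowest terms, no $d$ distinct
$n$-th roots of unity in $k$ have sum $0$.
\end{enumerate}
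\end{defi}

These conditions depend only on $p$ and the Newton polygon. All large primes are
good if each denominator is a prime power or a product of two primes
(Lemma~\ref{goodprimes}). In particular this is so for every multiplicity free
polygon of an abelian variety of dimension at most $11$.

For $\varepsilon\in\{0,1\}^{\ZZ/n}$, let $X_\varepsilon$ be the $p$-divisible
group whose covariant Dieudonn\'e module has a basis $(x_i)_{i\in\ZZ/n}$ with
$Vx_{i+1}=p^{\varepsilon_i}x_i$. Our main results are the next two theorems.

\begin{theo}\label{mainlocal}
Let $X/k$ be a multiplicity free $p$-divisible group, and assume that $p$ is
good for $X$. Then $X$ has a CM lifting if and only if $X^{\loc}$ is a product of
simple groups of the form $X_\varepsilon$. The isogeny class of $X$ contains
exactly
$$
\prod_{d/n}\frac1n\binom nd
$$
isomorphism classes with a CM lifting, where $d/n$ runs over the slopes of
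$X^{\loc}$.
\end{theo}

\begin{theo}\label{mainglobal}
Let $B/k$ be an abelian variety of dimension $g$ such that $X=B[p^\infty]$ is
multiplicity free, and assume that $p$ is good for $X$. Then $B$ has a CM lifting
if and only if there is a CM algebra $L\subset\End^0(B)$ of degree $2g$ whose
maximal order maps into $\End(X^{\loc})$.
\end{theo}

For example, let $p\geq5$ and let $B$ be a threefold with slopes $1/3$ and $2/3$.
Simple groups of these slopes have maximal endomorphism rings. So $B$ has a CM
lifting if and only if $B[p^\infty]$ is the product of its two isoclinic parts.

The first polygon that is not multiplicity free is that of a supersingular
surface. We treat it for all primes.

\begin{theo}\label{surfaces}
Let $p$ be any prime.
\begin{enumerate}[label=(\roman*)]
\item An abelian surface $B/k$ has a CM lifting if and only if it is not
supersingular or $\ker(\Fr^4\colon B\to B^{(p^4)})=B[p^2]$.
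\item A simple supersingular abelian surface over $\FF_p$ has a CM lifting to a
local domain with residue field $\FF_p$ if and only if it is superspecial.
\item For every $g\geq2$ there is an abelian variety $B/\FF_p$ of dimension $g$
such that $B_k$ has no CM lifting.
\end{enumerate}
\end{theo}

In (i) the non-supersingular case is Oort's, and in (ii) the ``if'' part is
Yang's. The converse in (ii) decides the case left open in \cite{Ya}. Part (iii)
shows that the property (CML) of \cite{CCO} fails over every finite field.

We now explain the proofs, beginning with $g=1$. Let $E$ be an elliptic curve
with multiplication by some order in $L$, and with supersingular reduction
$E_k$. Deuring proved that $L\cap\End(E_k)$ is maximal at $p$, even if $\End(E)$
is not. In higher dimension this maximality fails, and we replace it by the
following statement. Let $Y/\OC$ have CM of type $(F,\Phi)$. Let $K$ be a
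$p$-adic field containing the reflex field, and let
$N_\Phi\colon K^\times\to F^\times$ be the reflex norm (\S2.2).

\begin{prop}\label{introreduction}
The group $N_\Phi(\OO_K^\times)$ acts on $Y_k$ by automorphisms.
\end{prop}

This is part of Proposition~\ref{reduction}. The proof starts from the argument
of \cite[Chapter~3]{CCO}, also used in \cite{KLSS}: a uniformizer of $K$ gives a
model whose torsion points are totally ramified, so $Y_k$ descends to the
residue field of $K$. We keep track of the Frobenius endomorphism of this
descent, and then vary the uniformizer.

Next we compute the order generated by $N_\Phi(\OO_K^\times)$. For large $p$, the
norms of roots of unity separate the slopes. For a simple factor they also
generate the unramified part of $\OF$. The norms of principal units give a
uniformizer unless certain sums of roots of unity vanish, which is the reason
for Definition~\ref{defgood}. The first of these facts needs no multiplicity
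hypothesis, and it gives an obstruction for every Newton polygon.

\begin{prop}\label{splitting}
Let $X/k$ be a $p$-divisible group of height $h$ with a CM lifting. If $p-1$ is
larger than the order of every element of the symmetric group $S_h$, then $X$ is
a product of isoclinic groups.
\end{prop}

For the sufficiency in Theorem~\ref{mainglobal}, we cannot simply lift the action
of $\OO_L$. The Lie algebras at two conjugate places are unrelated, so the
resulting formal abelian scheme need not be algebraizable. We need a single
local CM type whose isogeny class reduces onto all Lie types. This is
Proposition~\ref{universal}. It is a local form of the split case of Jing's
theorem, and the strategy of lifting subgroups inside one well chosen CM group is
his \cite{J}. We include a proof, by a computation with periods, because we need
the exact local statement.

We do not solve Oort's problem for all Newton polygons. Apart from supersingular
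surfaces, we obtain only necessary conditions when a slope is repeated. The
hypothesis on roots of unity cannot be dropped either: Example~\ref{forty} shows
that the description in Theorem~\ref{mainlocal} fails for the slope $9/40$ and
every $p>5$.

The article is arranged as follows. In \S2 we recall CM types and prove the
reduction theorem. In \S3 we compute the reflex order, and prove
Proposition~\ref{splitting} and Theorem~\ref{mainlocal}. In \S4 we lift all Lie
types. In \S5 we prove Theorems \ref{mainglobal} and \ref{surfaces}.

\section{CM $p$-divisible groups}

\subsection{CM types and Lie types}

\subsubsection{}
We use covariant Dieudonn\'e modules. Thus $\Lie X=M/VM$, and the Frobenius
endomorphism of a group over $\FF_{p^m}$ acts on its Dieudonn\'e module as $V^m$.
We write $\sigma$ for the Frobenius of $W$ and $[\,\cdot\,]$ for Teichm\"uller
representatives. Tensor products of $\Zp$-modules are over $\Zp$ unless otherwise
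indicated.

Let $F=\prod F_w$ be an \'etale $\Qp$-algebra of degree $h$. Let $Y/\OC$ be a
$p$-divisible group of height $h$ with $F\subset\End^0(Y)$. The Hodge--Tate
sequence shows that $\Lie Y\otimes_{\OC}C\cong\bigoplus_{\tau\in\Phi}C_\tau$ for a
subset $\Phi=\bigsqcup\Phi_w$ of $\Hom(F,C)$. We say that $Y$ is \emph{of type}
$(F,\Phi)$. We do not assume that $\OF$ acts on $Y$. The Serre dual of $Y$ has the
complementary type. The part of $Y_k$ belonging to $F_w$, which is defined up to
isogeny, is isoclinic of slope $|\Phi_w|/[F_w:\Qp]$.

The quotient $Y^{\loc}$ of the connected part of $Y$ by its multiplicative part
lifts $(Y_k)^{\loc}$. It has CM by the product of the $F_w$ of slope different
from $0$ and $1$.

By \cite[Theorem~B]{SW1}, $p$-divisible groups over $\OC$ are classified by their
Tate module together with its Hodge--Tate filtration. So two groups of type
$(F,\Phi)$ are $F$-linearly isogenous.

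\subsubsection{}
Suppose that $F$ is a field of degree $n=ef$, with ramification index $e$,
uniformizer $\pi$ and residue field $\kappa$. Number the embeddings
$\iota_i\colon\kappa\to k$ by $i\in\ZZ/f$, so that $\iota_{i+1}=\iota_i^p$. Let
$\Phi_i$ be the set of $\tau\in\Phi$ inducing $\iota_i$. Let $1_i$ be the
idempotent of $\OF\otimes W$ belonging to $\iota_i$.

Let $X/k$ have height $n$ and an action of $\OF$. Its Dieudonn\'e module is
$M=\bigoplus M_i$ with $M_i=1_iM$, and $VM_{i+1}\subset M_i$. The \emph{Lie type}
of $X$ is the family of lengths $d_i$ of $M_i/VM_{i+1}$. It satisfies
$0\leq d_i\leq e$ and $\sum d_i=\dim X$. If $X=Y_k$ and $\OF$ acts on $Y$, then
$d_i=|\Phi_i|$. The next lemma is well known, see \cite{Yu} and
\cite[\S4.2]{CCO}.

\begin{lemm}\label{lietype}
The module $M$ is $\OF$-linearly isomorphic to $\OF\otimes W$ with
$V=(\sum_i\pi^{d_i}1_i)\,\sigma^{-1}$. In particular the Lie type determines $X$
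up to $\OF$-linear isomorphism.
\end{lemm}

\begin{proof}
The module $M$ is free of rank one over $\OF\otimes W$, so $V$ has the stated form
up to a unit. By Lang's theorem every unit is of the form $\sigma^{-1}(u)/u$.
\end{proof}

For instance, $X_\varepsilon$ is the group with action of $W(\FF_{p^n})$ and Lie
type $\varepsilon$.

\subsection{The reflex norm}

Let $K\subset C$ be a finite extension of $\Qp$ containing the reflex field of
$(F,\Phi)$. This means that $\Gal(\overline{\QQ}_p/K)$ preserves $\Phi$. Then the
$F\otimes C$-module $\bigoplus_{\tau\in\Phi}C_\tau$ descends to an
$F\otimes K$-module. The \emph{reflex norm} $N_\Phi(x)$ of $x\in K^\times$ is the
$F$-linear determinant of $x$ on that module. It defines a homomorphism of tori
$\Res_{K/\Qp}\mathbb{G}_m\to\Res_{F/\Qp}\mathbb{G}_m$, which sends the cocharacter
of the inclusion $K\subset C$ to the cocharacter of $\Phi$. If $K$ contains all
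the fields $\tau(F_w)$, then
\begin{equation}\label{reflexnorm}
N_\Phi(x)_w=\prod_{\tau\in\Phi_w}\tau^{-1}\bigl(N_{K/\tau(F_w)}(x)\bigr).
\end{equation}

Let $\FF_{p^m}$ be the residue field of $K$. For a uniformizer $\varpi$ of $K$, let
$\chi_\varpi\colon\Gal(\overline{\QQ}_p/K)\to\OO_K^\times$ be the Lubin--Tate
character. It cuts out a totally ramified extension of $K$. The following is the
local form of the theory of Shimura and Taniyama, cf.\ \cite[\S3.7]{CCO}.

\begin{lemm}\label{model}
There is a $p$-divisible group $\YY/\OO_K$ with action of $\OF$, of type
$(F,\Phi)$, whose Tate module is $\OF$ with Galois action
$N_\Phi\circ\chi_\varpi$. The Frobenius endomorphism of its special fibre is
$N_\Phi(\varpi)$.
\end{lemm}

\begin{proof}
Composition with $\chi_\varpi$ is a tensor functor from representations of
$\Res_{K/\Qp}\mathbb{G}_m$ to Galois representations. It sends the faithful
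representation $K$ to the rational Tate module of the Lubin--Tate group. This
module is crystalline, its Hodge--Tate cocharacter is that of $K\subset C$, and
the Frobenius endomorphism of the special fibre is $\varpi$. By functoriality,
$N_\Phi\circ\chi_\varpi$ is crystalline with the cocharacter of $\Phi$ and with
Frobenius $N_\Phi(\varpi)$. A crystalline representation with weights $0$ and $1$
comes from a $p$-divisible group \cite[Corollary~2.2.6]{K}. After an isogeny its
Tate module is $\OF$, and then $\OF$ acts by Tate's full faithfulness theorem.
\end{proof}

\subsection{The reduction theorem}

\begin{prop}\label{reduction}
Let $Y/\OC$ be of type $(F,\Phi)$, and let $M$ be the Dieudonn\'e module of $Y_k$.
Let $K$ and $m$ be as above. Then, inside $M[1/p]$,
\begin{enumerate}[label=(\roman*)]
\item $N_\Phi(\varpi)M=V^mM$ for every uniformizer $\varpi$ of $K$;
\item $N_\Phi(u)M=M$ for every $u\in\OO_K^\times$.
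\end{enumerate}
\end{prop}

\begin{proof}
Let $\YY$ be the group attached to $\varpi$ by Lemma~\ref{model}. There is an
$F$-linear isogeny $\YY_{\OC}\to Y$. Its kernel is the schematic closure of a
finite group of torsion points. These points are rational over a finite layer
$K'$ of the Lubin--Tate tower. So $Y$ descends to a quotient of
$\YY_{\OO_{K'}}$. Since $K'/K$ is totally ramified, $Y_k$ descends to a quotient of
$\YY_{\FF_{p^m}}$ over $\FF_{p^m}$. The Frobenius endomorphism of this quotient is
again $N_\Phi(\varpi)\in F$. This proves (i).

The right side of (i) does not depend on $\varpi$. Comparing $\varpi$ with
$u\varpi$ gives (ii).
\end{proof}

\section{The reflex order}

\subsection{Tame computation}

Let $(F,\Phi)$ be a CM type. Let $D$ be a common multiple of the ramification
indices of the fields $F_w$, and assume that $p>D+1$. Each $F_w$ is then tamely
ramified, so it has a uniformizer $\pi$ such that $\pi^{e}/p$ is a root of unity
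of order prime to $p$. Fix a root $p^{1/D}$. For $m$ sufficiently divisible, the
field
$$
K=W(\FF_{p^m})[1/p]\,(p^{1/D})
$$
contains all conjugates of all the $F_w$, and for every embedding $\tau$ of $F_w$
we have
$$
\tau(\pi)=[\zeta_\tau]\,p^{1/e},\qquad \zeta_\tau\in\FF_{p^m}^\times .
$$
When $\tau$ runs over the embeddings inducing a given $\iota_i$, the elements
$\zeta_\tau$ run over a coset of $\mu_e(k)$. We define the \emph{reflex order}
$\OO_\Phi\subset\OF$ as the $\Zp$-algebra generated by $N_\Phi(\OO_K^\times)$.

\begin{prop}\label{order}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For each slope $\lambda$, the order $\OO_\Phi$ contains the idempotent of
the product of the $F_w$ of slope $\lambda$.
\item Suppose that $F_w$ is the only factor with its slope. Put $n=[F_w:\Qp]$ and
$d=|\Phi_w|$. Suppose that $n$ is prime to $pd$, and that no $d$ distinct $n$-th
roots of unity in $k$ have sum $0$. Then $\OO_{F_w}\subset\OO_\Phi$.
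\end{enumerate}
\end{prop}

\begin{proof}
We use the notation of \S2.1.2 for a factor $F_w$, with $d_i=|(\Phi_w)_i|$.

(i) Let $a$ generate $\FF_{p^m}^\times$, and put $y=N_\Phi([a])$. This is a root of
unity of order prime to $p$. By \eqref{reflexnorm}, the residue $\bar y_w$ of its
$w$-component satisfies
\begin{equation}\label{digits}
\iota_0(\bar y_w)=a^{c_0+c_1p+\dots+c_{m-1}p^{m-1}},\qquad c_j=\frac De\,d_{-j}.
\end{equation}
We have $0\leq c_j\leq D<p-1$. So $\iota_0(\bar y_w)$ determines the string of
digits $(c_j)$, and raising it to the power $p$ rotates the string. The sum of the
digits is $mD$ times the slope of $F_w$. Hence, for two factors with different
slopes, the residues of $y$ have different minimal polynomials over $\FF_p$. The
idempotents in question therefore lie in $\Zp[y]$.

(ii) If $(d_i)$ has a period $f'$ dividing $f$, then $f/f'$ divides both $d$ and
$n$. So the least period is $f$. By \eqref{digits}, $\bar y_w$ generates $\kappa$.
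With (i), this gives $W(\kappa)\subset\OO_\Phi$. It remains to find a uniformizer
of $F_w$ in $\OO_\Phi$.

For $a\in\FF_{p^m}$, put $x=1+[a]p^{1/e}$. This element lies in
$K_e=W(\FF_{p^m})[1/p](p^{1/e})$. The extension $K/K_e$ has degree $D/e$, and
$K_e/\tau(F_w)$ is unramified. Therefore
$$
N_{K/\tau(F_w)}(x)\equiv
1+\frac De\,\bigl[\Tr_{\FF_{p^m}/\FF_{p^f}}(a/\zeta_\tau)\bigr]\,\tau(\pi)
\pmod{\tau(\pi)^2}.
$$
It follows that $N_\Phi(x)_w\equiv1+[c]\pi \pmod{\pi^2}$, where
$$
\iota_0(c)=\frac De\sum_{j=0}^{m-1}(aS_{-j})^{p^j},\qquad
S_i=\sum_{\tau\in(\Phi_w)_i}\zeta_\tau^{-1}.
$$

Suppose that all the $S_i$ vanish. Each $S_i$ is the sum of $d_i$ distinct elements
of a coset of $\mu_e(k)$. Multiplying by constants, we move these $f$ sets into
the $f$ different cosets of $\mu_e(k)$ in $\mu_n(k)$. Their union is a set of $d$
roots of unity with sum $0$, contrary to the hypothesis.

So $\iota_0(c)$ is a nonzero polynomial in $a$ of degree less than $p^m$, and
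$c\neq0$ for some $a\in\FF_{p^m}$. Then $N_\Phi(x)_w-1$ is a uniformizer of $F_w$,
and it lies in $\OO_\Phi$ by (i).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{splitting}]
Let $(F,\Phi)$ be the type of a CM lifting. The sum of the ramification indices
of the $F_w$ is at most $h$. So their least common multiple $D$ is the order of an
element of $S_h$, and $p>D+1$. By Propositions \ref{reduction}(ii) and
\ref{order}(i), the projectors onto the isoclinic parts are endomorphisms of $X$.
\end{proof}

\begin{coro}\label{maximal}
Let $X$ be multiplicity free, with $p$ good for $X$. Let $Y$ be a CM lifting of $X$,
of type $(F,\Phi)$. Then $\OF$ maps into $\End(X^{\loc})$.
\end{coro}

\begin{proof}
We may replace $Y$ by $Y^{\loc}$. Since $X$ is multiplicity free, each slope $d/n$
belongs to exactly one factor $F_w$, and this factor has degree $n$. Its
ramification index divides the integer $D$ of Definition~\ref{defgood}. By
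Proposition~\ref{order} we have $\OO_\Phi=\OF$, and
Proposition~\ref{reduction}(ii) applies.
\end{proof}

\subsection{The groups $X_\varepsilon$}

\begin{lemm}\label{cyclic}
Let $X/k$ be simple of slope $d/n$.
\begin{enumerate}[label=(\roman*)]
\item If $\OF$ acts on $X$ for a tamely ramified field $F$ of degree $n$, then
$X\cong X_\varepsilon$ for some $\varepsilon\in\{0,1\}^{\ZZ/n}$ with
$\sum\varepsilon_i=d$.
\item If $X\cong X_\varepsilon\cong X_{\varepsilon'}$, then $\varepsilon'$ is a
rotation of $\varepsilon$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Choose $\pi$ with $\pi^e\in pW(\kappa)^\times$, and write $M$ as in
Lemma~\ref{lietype}. The elements $\pi^j1_i$ with $0\leq j<e$ form a $W$-basis of
$M$. The operator $V$ sends each basis vector to a scalar multiple of a basis
vector. Since $X$ is simple, the resulting permutation is a single cycle. So $M$ is
a sum of lines $M'_i$, $i\in\ZZ/n$, with $VM'_{i+1}\subset M'_i$. This grading is an
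action of $W(\FF_{p^n})$, and Lemma~\ref{lietype} gives $X\cong X_\varepsilon$.

(ii) The ring $\End(X)$ is an order in a division algebra with residue field
$\FF_{p^n}$. The two isomorphisms give two embeddings of $W(\FF_{p^n})$ in
$\End(X)$. For each of them, the group $\mu_{p^n-1}$ is a complement to the pro-$p$
kernel of $\Aut(X)\to\FF_{p^n}^\times$. By the Schur--Zassenhaus theorem the two
complements are conjugate in $\Aut(X)$. So the embeddings are conjugate up to an
automorphism of $W(\FF_{p^n})$, and the Lie types agree up to rotation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainlocal}]
Suppose that $X$ has a CM lifting. By Corollary~\ref{maximal}, $X^{\loc}$ is a product
of simple groups, each with an action of the ring of integers of a tamely ramified
field of degree equal to its height. By Lemma~\ref{cyclic}(i) they are of the form
$X_\varepsilon$.

Conversely, take for $F$ the unramified field of degree $n$, and for $\Phi$ the type
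with $|\Phi_i|=\varepsilon_i$. By Lemma~\ref{lietype}, the group of
Lemma~\ref{model} lifts $X_\varepsilon$. The groups $\Qp/\Zp$ and $\mu_{p^\infty}$
also have CM liftings.

Since $d$ is prime to $n$, the rotations act freely on the $\binom nd$ words with
$\sum\varepsilon_i=d$. The count follows from Lemma~\ref{cyclic}(ii).
\end{proof}

\subsection{Good primes}

\begin{lemm}\label{goodprimes}
Let $0<d<n$ be coprime. Suppose that one of $d$ and $n-d$ is not a sum of prime
divisors of $n$, repetitions allowed. This is so if $n$ is a prime power or a product
of two primes. Then, for $p>n^{n}$, no $d$ distinct $n$-th roots of unity in $k$ have
sum $0$.
\end{lemm}

\begin{proof}
Lam and Leung \cite{LL} proved that the number of terms in a vanishing sum of complex
$n$-th roots of unity is a sum of prime divisors of $n$. If a subset of
$\mu_n(\mathbb{C})$ has sum $0$, so does its complement. Hence every sum of $d$
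distinct elements of $\mu_n(\mathbb{C})$ is a nonzero algebraic integer. Its norm has
absolute value at most $n^n$, so it is prime to $p$.

If $n$ is a power of $\ell$, then $\ell$ does not divide $d$. Let $n=\ell\ell'$ with
distinct primes $\ell,\ell'$. If $d$ and $n-d$ were both sums of copies of $\ell$ and
$\ell'$, both primes would occur, by coprimality. Then
$\ell\ell'=x\ell+y\ell'$ with $x,y>0$. This is impossible, since it forces
$\ell'\mid x$ and $\ell\mid y$.
\end{proof}

\section{Lifting of Lie types}

\subsection{The statement}

In this section $F$ is a field of degree $n=ef$, and $0<d<n$. We keep the notation
of \S2.1.2. Put
$$
a_i=\max(0,d-ei),\qquad 0\leq i\leq f.
$$

\begin{prop}\label{universal}
Assume that $e\leq p-1$. Let $\Phi$ be a type with $|\Phi_i|=a_i-a_{i+1}$ for
$0\leq i<f$. Then every $p$-divisible group over $k$ of height $n$ and dimension $d$
with an action of $\OF$ is $F$-linearly isomorphic to the special fibre of a group of
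type $(F,\Phi)$.
\end{prop}

The groups of type $(F,\Phi)$ correspond to $\Zp$-lattices $T\subset F$. For each Lie
type we shall write down a lattice, and compute its reduction by means of a period
$\omega$.

\subsection{The module $\MM_T$}

\subsubsection{}
Let $\Cb$ be the tilt of $C$, with valuation $v$, valuation ring $\Ob\supset k$ and
maximal ideal $\mb$. Put $\Ainf=W(\Ob)$, with Frobenius $\varphi$, and let $\xi$
generate the kernel of $\theta\colon\Ainf\to\OC$. We use the theorem of Fargues and
Scholze--Weinstein \cite[\S14.4 and Theorem~17.5.2]{SW2} in the following form, where
$V$ is the inverse of the Frobenius of \cite{SW2}.

The category of $p$-divisible groups $Y/\OC$ is equivalent to that of finite free
$\Ainf$-modules $\MM$ with an injective $\varphi^{-1}$-linear endomorphism $V$ such
that $\xi\MM\subset V\MM$. Under this equivalence:
\begin{enumerate}[label=--]
\item $T_pY=(\MM\otimes_{\Ainf}W(\Cb))^{V=1}$, and
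$T_pY\otimes W(\Cb)=\MM\otimes_{\Ainf}W(\Cb)$;
\item $\Lie Y[1/p]\cong(\MM/V\MM)[1/p]$, functorially;
\item $\MM\otimes_{\Ainf}W$ is the Dieudonn\'e module of $Y_k$.
\end{enumerate}

\subsubsection{}
We recall some facts on ramified Witt vectors from \cite[Chapters 1 and 2]{FF}. Every
element of $1_i(F\otimes W(\Cb))$ has a unique expansion
$\sum_{l\gg-\infty}[x_l]\pi^l$. It lies in $A_i=1_i(\OF\otimes\Ainf)$ if and only if
$x_l=0$ for $l<0$ and all $x_l$ are in $\Ob$. Multiplication by $[c]$ multiplies all
digits by $c$. The digits of a finite sum are given by
\begin{equation}\label{carry}
\Bigl(\sum_\mu x^\mu\Bigr)_l=\sum_\mu x^\mu_l+Q_l ,
\end{equation}
where the carry $Q_l$ is a universal polynomial over $k$ in $p$-power roots of the
digits $x^\mu_{l'}$ with $l'<l$, homogeneous of degree $1$. For $\rho>0$ the Gauss
valuation $v_\rho(x)=\inf_l(v(x_l)+\rho l)$ is a valuation on $A_i$.

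For an embedding $\tau$ inducing $\iota_i$, choose $t_\tau\in\Ob$ with
$\theta([t_\tau])=\tau(\pi)$. We normalize $v$ by $v(t_\tau)=1$. The element
$\pi-[t_\tau]$ generates the kernel of $\tau\otimes\theta\colon A_i\to\OC$.

\subsubsection{}
Let $\Phi$ be any type for $F$. Define $P=(P_i)\in\OF\otimes\Ainf$ by
$$
P_i=\prod_{\tau\in\Phi_i}(\pi-[t_\tau]).
$$
The factors of $P_i$ are prime elements dividing $\xi$, and none of them divides
another. So $P$ divides $\xi$, and
$A_i/P_i=\OC[\pi]/\prod_{\tau\in\Phi_i}(\pi-\tau(\pi))$. Therefore
$\MM=\OF\otimes\Ainf$ with $V=P\varphi^{-1}$ defines a group $Y$ of type $(F,\Phi)$. Its
Tate module is $\OF\,\omega$, where $\omega=(\omega_i)$ is a unit of $\OF\otimes W(\Cb)$
with
\begin{equation}\label{period}
\omega_i=P_i\,\varphi^{-1}(\omega_{i+1}).
\end{equation}

Let $T\subset F$ be a $\Zp$-lattice containing $\OF$, and let $Y_T$ be the quotient of $Y$
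with Tate module $T\omega$. Its module $\MM_T$ is free, and
$\Ainf[1/p]\cap W(\Cb)=\Ainf$. Hence
\begin{equation}\label{MT}
\MM_T=(F\otimes\Ainf)\cap\omega\,(T\otimes W(\Cb)).
\end{equation}
The Dieudonn\'e module $M_T$ of $(Y_T)_k$ is the image of $\MM_T$ in $F\otimes W$, on which
$V$ acts as $(\sum\pi^{|\Phi_i|}1_i)\sigma^{-1}$. It contains $\OF\otimes W$ with colength
$\log_p[T:\OF]$, because $[T:\OF]$ is the degree of $Y\to Y_T$.

\subsection{The period $\omega$}

From now on, until the end of \S4.5, $\Phi$ and $e$ are as in
Proposition~\ref{universal}. For $0\leq i<f$, let
$\lambda_i(1)\geq\lambda_i(2)\geq\cdots$ be the sequence in which $p^{-s}$ occurs
$|\Phi_{i+s}|$ times, for each $s\geq0$. Put $\nu_i(l)=\sum_{l'>l}\lambda_i(l')$ and
$\nu_i(\infty)=0$. The choice of $\Phi$ gives
\begin{equation}\label{slopes}
\lambda_i(l+1)=p^{-\lfloor l/e\rfloor}\quad(0\leq l<a_i),\qquad
\lambda_i(a_i+l)=p^{i-f}\lambda_0(l)\quad(l\geq1).
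\end{equation}
Since $d<n$ and $e\leq p-1$, we also have
\begin{equation}\label{small}
\nu_0(0)<\frac{ep}{p-1}\leq p.
\end{equation}
Write $\omega_i=\sum_{l\geq0}[\omega_{i,l}]\pi^l$.

\begin{lemm}\label{digitsomega}
Let $\omega$ be any unit satisfying \eqref{period}. For $0\leq i<f$ we have
$$
v(\omega_{i,0})=\nu_i(0),\qquad v(\omega_{i,l})\geq\nu_i(l),\qquad
\omega_{i,a_i}\in\omega_{0,0}^{\,p^{i-f}}(1+\mb).
$$
\end{lemm}

\begin{proof}
Modulo $\pi$, equation \eqref{period} gives
$v(\omega_{i,0})=|\Phi_i|+v(\omega_{i+1,0})/p$. This proves the first formula.

Fix $l$, and let $\mu$ be the least valuation of the digits $\omega_{i,l'}$ with
$i\in\ZZ/f$ and $l'\leq l$. Since $P$ is integral, \eqref{period} gives $\mu\geq\mu/p$. So
$\mu\geq0$, and $\omega_i\in A_i$. Iterating \eqref{period}, we see that $\omega_i$ is
divisible in $A_i$ by $\prod_{0\leq s<S}\varphi^{-s}(P_{i+s})$ for every $S$. Hence
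$v_\rho(\omega_i)\geq\sum_{l'\geq1}\min(\rho,\lambda_i(l'))$. For $\rho=\lambda_i(l+1)$ the
right side is $\rho l+\nu_i(l)$. This proves the inequality.

Finally write $\omega_i=Q\eta$, with $Q=\prod_{0\leq s<f-i}\varphi^{-s}(P_{i+s})$ and
$\eta=\varphi^{i-f}(\omega_0)$. Choose $\rho$ with $p^{i-f}<\rho<p^{i-f+1}$. The element $Q$
is a product of $a_i$ factors $\pi-[t]$ with $v(t)>\rho$, so
$v_\rho(Q-\pi^{a_i})>\rho a_i$. Since $\nu_0(l)\geq\nu_0(0)-l$, the digits of $\eta$ satisfy
$v(\eta_l)\geq v(\eta_0)-lp^{i-f}$, so $v_\rho(\eta-[\eta_0])>v(\eta_0)$. Thus
$$
v_\rho\bigl(\omega_i-[\eta_0]\pi^{a_i}\bigr)>v(\eta_0)+\rho a_i .
$$
The digit of index $a_i$ of this difference is $\omega_{i,a_i}-\eta_0$. This proves the
last formula.
\end{proof}

\subsection{The lattice $T$}

\subsubsection{}
Fix a Lie type $(d_i)$ with $\sum d_i=d$. For $0\leq i\leq f$ put
$b_i=d_i+\dots+d_{f-1}$. Then
$$
b_0=a_0=d,\qquad a_i\leq b_i\leq e(f-i),\qquad 0\leq b_i-b_{i+1}\leq e.
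$$
For $r\geq1$ put
$$
I_r=\{\,i : 0\leq i<f,\ a_i<r\leq b_i\,\}.
$$
This is a set of consecutive integers, and it is empty for $r>d$. If $i\in I_{r+e}$, then
$i+1\in I_r$. So $|I_{r+e}|\leq|I_r|$.

Choose a $\Zp$-basis $\alpha_1,\dots,\alpha_f$ of $W(\kappa)$. For $r=r_0+er_1$ with
$1\leq r_0\leq e$, put $u_{r,\mu}=\alpha_\mu\pi^{-r_0}p^{-r_1}$. Define
$$
T=\OF+\sum_{r\geq1}\ \sum_{\mu=1}^{|I_r|}\Zp\,u_{r,\mu}.
$$
The $u_{r,\mu}$ with $r\leq e$ form a basis of $p^{-1}\OF/\OF$, and
$pu_{r+e,\mu}=u_{r,\mu}$. Since $|I_{r+e}|\leq|I_r|$, we get
\begin{equation}\label{index}
\log_p[T:\OF]=\sum_r|I_r|=\sum_{i=0}^{f-1}(b_i-a_i).
\end{equation}

\subsubsection{}
A \emph{box} is a pair $(i,j)$ with $0\leq i<f$ and $j\geq1$. It stands for the vector
$\pi^{-j}1_i$, and we call $j$ its \emph{depth}. The $r$-th \emph{row} is the set of boxes
$(i,r-a_i)$ with $i\in I_r$. The union of the first $r$ rows is
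$$
S_r=\{(i,j):1\leq j\leq\min(r,b_i)-a_i\}.
$$
For $j\leq s\leq\infty$ we define the weight $w_s(i,j)=\nu_i(s-j)$. For finite $s$ it is
strictly increasing in $j$, and $w_\infty=0$.

\begin{lemm}\label{greedy}
Let $\beta$ be a box in row $r$. Let $\gamma\notin S_r$ be a box of depth at most $r$. Then,
for $r<s\leq\infty$,
$$
w_r(\gamma)-w_s(\gamma)>w_r(\beta)-w_s(\beta).
$$
\end{lemm}

\begin{proof}
Write $\beta=(i',r-a_{i'})$ and $\gamma=(i,r-l)$, with $0\leq l<r$. By \eqref{slopes} and
\eqref{small},
$$
0<w_r(\beta)-w_s(\beta)=p^{i'-f}\bigl(\nu_0(0)-\nu_0(s-r)\bigr)<p^{i'-f+1}.
$$

Suppose that $l=a_i$. Since $\gamma\notin S_r$, we have $b_i<r\leq b_{i'}$, so $i>i'$. The same
formula shows that the left side in the lemma is $p^{i-i'}$ times the right side.

In the other cases it suffices to show that $\lambda_i(l+1)\geq p^{i'-f+1}$, since the left
side is at least $\lambda_i(l+1)$. If $l<a_i$, this follows from \eqref{slopes} and
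$l<r\leq b_{i'}\leq e(f-i')$.

Suppose that $l>a_i$. Then $r-l<r-a_i$, so $\gamma\notin S_r$ means that $r-l>b_i-a_i$. Hence
$$
0<l-a_i<r-b_i\leq b_{i'}-b_i.
$$
So $i>i'$, and $l-a_i$ is less than both $d=a_0$ and $e(i-i')$. By \eqref{slopes},
$\lambda_i(l+1)=p^{i-f-\lfloor(l-a_i)/e\rfloor}\geq p^{i'-f+1}$.
\end{proof}

\subsection{Proof of Proposition~\ref{universal}}

\subsubsection{}
Because of the carries, Gaussian elimination on digits is not linear. We use the following
substitute.

\begin{lemm}\label{hensel}
Let $G_1,\dots,G_m\in\Ob[z_1,\dots,z_m]$. If their reductions have a finite nonempty set of
common zeros in $k^m$, then they have a common zero in $(\Ob)^m$.
\end{lemm}

\begin{proof}
The reductions form a regular sequence at each common zero. So $\Ob[z]/(G)$ is flat and
quasi-finite over $\Ob$ at these points. Since $\Ob$ is henselian, this algebra has a nonzero
finite flat factor. Such a factor has an $\Ob$-point, as $\Cb$ is algebraically closed.
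\end{proof}

\subsubsection{}
Let $\Lambda$ be the image of $\omega(T\otimes W(\Cb))$ in
$(F\otimes W(\Cb))/(\OF\otimes W(\Cb))$. An element $x$ of this quotient is uniquely a finite
sum $\sum[x_{(i,j)}]\pi^{-j}1_i$ over boxes. We say that $x$ has depth at most $r$ if
$x_{(i,j)}=0$ for $j>r$.

\begin{lemm}\label{pivot}
For every box $\beta$ in row $r$ there is $x^\beta\in\Lambda$ of depth at most $r$, with
$x^\beta_\beta=1$, such that
$$
v(x^\beta_\gamma)>w_s(\gamma)-w_s(\beta)
$$
for all boxes $\gamma\neq\beta$ of depth at most $r$ and all $r<s\leq\infty$.
\end{lemm}

\begin{proof}
We argue by induction on $r$. For each box $\gamma$ of depth at most $r$, choose
$g_\gamma\in\Cb$ with $v(g_\gamma)=w_r(\gamma)$. Call $y$ \emph{bounded} if it has depth at most
$r$ and all $y_\gamma/g_\gamma$ are in $\Ob$. We then write $\bar y_\gamma\in k$ for the residue of
$y_\gamma/g_\gamma$.

Let $y^1,\dots,y^m$ be bounded. Let $q$ be a large power of $p$, and consider
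$$
x=\sum_\mu[z_\mu^q]\,y^\mu,\qquad z_\mu\in\Ob.
$$
By \eqref{carry}, each $x_\gamma$ is a polynomial in the $z_\mu$. The carry at $\gamma=(i,j)$ is
homogeneous of degree $1$ in the digits at the boxes $(i,j')$ with $j'>j$. These boxes have
strictly larger weight, so the coefficients of the carry have valuation greater than
$w_r(\gamma)$. Hence $x$ is bounded, and $x_\gamma/g_\gamma$ is a polynomial over $\Ob$ with
\begin{equation}\label{linear}
x_\gamma/g_\gamma\equiv\sum_\mu z_\mu^q\,\bar y^\mu_\gamma\pmod{\mb[z_1,\dots,z_m]}.
\end{equation}

We apply this to the following $m=|S_r|$ elements of $\Lambda$.
\begin{enumerate}[label=--]
\item The elements $[g_\gamma]x^\gamma$ for $\gamma\in S_{r-1}$. By the induction hypothesis with
$s=r$, they are bounded. The residue of $[g_\gamma]x^\gamma$ is $1$ at $\gamma$ and $0$ at all other
boxes.
\item The elements $\omega u_{r,\mu}$ for $\mu\leq|I_r|$. Write $u_{r,\mu}=\pi^{-r}c_\mu$. The
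$c_\mu$ are units of $\OF$, and their residues $\bar c_\mu$ are linearly independent over $\FF_p$.
Lemma~\ref{digitsomega} applies to $\omega c_\mu$. It shows that $\omega u_{r,\mu}$ is bounded. It
also shows that the residue at the box $(i,r-a_i)$ is $\iota_0(\bar c_\mu)^{p^{i-f}}$, up to a
nonzero factor independent of $\mu$.
\end{enumerate}
The matrix $(\bar y^\mu_\gamma)$, with $\gamma\in S_r$, is therefore block triangular. One diagonal
block is the identity. Since $I_r$ consists of consecutive integers, the other is, up to scaling, a
Moore matrix of linearly independent elements. So the matrix is invertible.

By \eqref{linear} and Lemma~\ref{hensel}, we can choose the $z_\mu$ so that $x_\beta=g_\beta$ and
$x_\gamma=0$ for all other $\gamma\in S_r$. Put $x^\beta=[g_\beta^{-1}]x$. For $\gamma\notin S_r$ of
depth at most $r$, Lemma~\ref{greedy} gives
$$
v(x^\beta_\gamma)\geq w_r(\gamma)-w_r(\beta)>w_s(\gamma)-w_s(\beta).
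$$
This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{universal}]
Let $\beta=(i,j)\in S_d$. By Lemma~\ref{pivot} with $s=\infty$, the digit of $x^\beta$ at $\beta$ is
$1$ and all its other digits lie in $\mb$. The finite sum that represents $x^\beta$ lies in
$F\otimes\Ainf$. It also lies in $\omega(T\otimes W(\Cb))$, because $T\supset\OF$. By \eqref{MT} it
belongs to $\MM_T$, and its image in $M_T$ is $\pi^{-j}1_i$. Therefore
$$
M_T\supset\bigoplus_{i=0}^{f-1}\pi^{a_i-b_i}1_i(\OF\otimes W).
$$
By \eqref{index} the two sides contain $\OF\otimes W$ with the same colength, so they are equal. Thus
$\OF$ acts on $(Y_T)_k$. The operator $V$ maps the summand of index $i+1$ onto
$\pi^{a_i-b_{i+1}}1_i(\OF\otimes W)$. So the Lie type is $(b_i-b_{i+1})=(d_i)$, and
Lemma~\ref{lietype} finishes the proof.
\end{proof}

\subsection{An example}

The description in \S4.2 also shows why Theorem~\ref{mainlocal} needs a hypothesis on roots of unity.

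\begin{exem}\label{forty}
Let $p>5$ and $F=\Qp(\pi)$ with $\pi^{40}=p$. We may take $t_\tau=\zeta_\tau t$, with $t$ fixed and
$\zeta_\tau$ running over $\mu_{40}(k)$. Let $\zeta$ generate $\mu_{40}(k)$, and let $\Phi$ correspond
to the disjoint union $\mu_4\sqcup\zeta\mu_5$. The slope is $9/40$, and
$$
P=(\pi^4-[t]^4)(\pi^5-[\zeta t]^5)\equiv[\zeta^5t^9]\pmod{\pi^4}.
$$
By \eqref{period}, the first four digits of $\omega$ solve $x=\zeta^5t^9x^{1/p}$. So they are
proportional over $\FF_p$. After multiplying by a unit of $\OF$, we may assume that $\omega$ is
congruent to a Teichm\"uller representative modulo $\pi^4$. Put
$$
T=\OF+\Zp\pi^{-4}+\Zp(\pi^{-3}+\pi^{-1}).
$$
Then $\omega$ preserves $T\otimes W(\Cb)$. By \eqref{MT}, the group $(Y_T)_k$ has Dieudonn\'e module
$M=T\otimes W$, with $V=\pi^9\sigma^{-1}$.

We claim that this group is not of the form $X_\varepsilon$. Put
$\Theta=p^{-2}V^9=\pi\sigma^{-9}$ and $\widehat M=\sum_{j\geq0}\Theta^jM$. The filtration
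$(M\cap\Theta^j\widehat M)_{j\geq0}$ of $M$ has its jumps at $S=\{0,1,4,5,6,\dots\}$, and
$(M+\Theta M)/M$ has length $2$.

For a group $X_\varepsilon$ of slope $9/40$, the vectors $\Theta^jx_0$ with $j\in\ZZ$ are exactly the
vectors $p^sx_i$. So its Dieudonn\'e module is spanned by the $\Theta^jx$ with $j$ in the set of jumps,
for a suitable $x$. If that set were $S$, the length of $(M+\Theta M)/M$ would be
$|(S+1)\smallsetminus S|=1$. This proves the claim.
\end{exem}

\section{Abelian varieties}

\subsection{Multiplicity free Newton polygons}

We use the algebraization theorem \cite[Theorem~2.2.3]{CCO}. Let $\mathcal{A}$ be a formal abelian scheme
of dimension $g$ over the ring of integers of a finite extension of $W[1/p]$, and let
$L\subset\End^0(\mathcal{A})$ be a CM algebra of degree $2g$. Then $\mathcal{A}$ is algebraizable if the
type $\Phi$ of its Lie algebra satisfies $\Phi\sqcup\overline\Phi=\Hom(L,C)$.

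\begin{proof}[Proof of Theorem~\ref{mainglobal}]
Suppose that $A$ is a CM lifting with CM algebra $L$. Corollary~\ref{maximal}, applied to $A[p^\infty]$,
shows that $\OO_L$ maps into $\End(X^{\loc})$.

Conversely, let $L$ be as in the theorem. Then $X^{\loc}=\prod X_w$, where $w$ runs over the $p$-adic
places of $L$ with slope in $(0,1)$, and $\OO_{L_w}$ acts on $X_w$. The ramification index of $L_w$ is at
most $D<p-1$. Descend $B$ and the action of $L$ to a finite field $\FF_q$. The Frobenius $\alpha$ lies in
$L$ and satisfies $\alpha\bar\alpha=q$. So the slopes at $w$ and at the conjugate place $\bar w$ have sum
$1$.

Choose one place $w$ in each pair $w\neq\bar w$. Let $\Phi_w$ be a type given by
Proposition~\ref{universal} for $L_w$ and $d=\dim X_w$. Then $X_w$ has a lifting $Y_w$ of type $\Phi_w$.
The dual $X_{\bar w}^\vee$ also has dimension $d$, and $\OO_{L_w}$ acts on it through complex
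conjugation. So it too has a lifting of type $\Phi_w$. The dual of this lifting is a lifting $Y_{\bar w}$
of $X_{\bar w}$, whose type is the complement of $\overline{\Phi}_w$.

If $w=\bar w$, the slope is $1/2$, so $[L_w:\Qp]=2$. Complex conjugation exchanges the two embeddings of
$L_w$. Proposition~\ref{universal} gives a lifting $Y_w$ whose type consists of one of them.

The \'etale and multiplicative parts of $X$ lift uniquely, with all their endomorphisms. The product of
all these groups is a lifting $Y$ of $X$, with an action of $L\otimes_{\QQ}\Qp$ up to isogeny. Its type
satisfies $\Phi\sqcup\overline\Phi=\Hom(L,C)$. As in the proof of Proposition~\ref{reduction}, $Y$ and this
action descend to a finite extension of $W$. By the Serre--Tate theorem we obtain a formal lifting
$\mathcal{A}$ of $B$ with $L\subset\End^0(\mathcal{A})$. It is algebraizable by the theorem recalled above.
\end{proof}

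\subsection{Supersingular surfaces}

\subsubsection{}
From now on $p$ is arbitrary. We recall the classification of Dieudonn\'e modules $M$ of rank $4$ and slope
$1/2$, see \cite{LO}. Put $\vartheta=p^{-1}V^2$. The module $M$ is superspecial if and only if
$\vartheta M=M$, and there is one such module up to isomorphism.

If $M$ is not superspecial, then $\widetilde M=M+\vartheta M$ is superspecial and
$V\widetilde M\subsetneq M\subsetneq\widetilde M$. The operator $\vartheta$ gives an $\FF_{p^2}$-structure
on the plane $\widetilde M/V\widetilde M$, and $\Aut(\widetilde M)$ maps onto $\GL_2(\FF_{p^2})$. The module
$M$ corresponds to a point $t\in\PP^1(k)\smallsetminus\PP^1(\FF_{p^2})$.

The condition $\ker\Fr^4=\ker p^2$ means that $\vartheta^2M=M$, that is, $t\in\PP^1(\FF_{p^4})$. The group
$\GL_2(\FF_{p^2})$ is transitive on $\PP^1(\FF_{p^4})\smallsetminus\PP^1(\FF_{p^2})$. So exactly two
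$p$-divisible groups satisfy the condition: the superspecial one and $X_{(1,1,0,0)}$.

\begin{prop}\label{heightfour}
Let $B/k$ be an abelian variety with a CM lifting. Suppose that $B[p^\infty]^{\loc}$ has height $4$ and slope
$1/2$. Then its Dieudonn\'e module satisfies $V^4M=p^2M$.
\end{prop}

\begin{proof}
The group $B[p^\infty]^{\loc}$ has a lifting of some type $(F,\Phi)$. Here $F$ is a quartic field or a
product of two quadratic fields, and $|\Phi_w|=[F_w:\Qp]/2$. We apply Proposition~\ref{reduction}(i).

Suppose first that $p$ is odd. Let $K=W(\FF_{p^4})[1/p](\varpi)$ with $\varpi^4=-p$. This field contains all
conjugates of the $F_w$. For an embedding $\tau$ of $F_w$, put $y=N_{K/\tau(F_w)}(\varpi)$. We compute $y$
according to the invariants $(e,f)$ of $F_w$.
\begin{enumerate}[label=--]
\item If $e=1$, then $y=p^{4/f}$.
\item If $e=2$, then $y$ is the norm of a square root of $-p$ in an unramified extension of degree $4/f$. A
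generator of the Galois group multiplies this root by a sign $\delta$. So $y=\pm p$ if $f=2$, and
$y=\delta^{0+1+2+3}p^2=p^2$ if $f=1$.
\item If $e=4$, then $y/p$ is a fourth root of unity in a totally ramified field. So $y\in\Qp$.
\end{enumerate}
If $F$ is a product of two quadratic fields, we get $N_\Phi(\varpi)=p^2$. If $F$ is a field, we get
$N_\Phi(\varpi)\in p^2\Zp^\times$. In both cases $V^4M=p^2M$.

Now let $p=2$. If $F$ is the unramified quartic field, we take $K=F$ and $\varpi=2$, so that
$N_\Phi(\varpi)=4$. Assume that we are not in this case. Complex conjugation acts on the four embeddings of
$F$ without fixed points, and it commutes with the Galois action. So the Galois group of the splitting field
of $F$ lies in a dihedral group of order $8$. A subgroup of this dihedral group with a cyclic quotient of
order $4$ is generated by a $4$-cycle. Hence the splitting field has residue degree at most $2$.

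Let $K$ be its compositum with the unramified quadratic field. The residue field of $K$ is $\FF_4$, and its
ramification index $e_K$ is a power of $2$. So there is a uniformizer $\varpi$ such that $\varpi^{e_K}/2$ is a
principal unit. Put $\gamma=N_\Phi(\varpi)/2$. Since $N_\Phi(2)=2^{e_K}$, we have
$\gamma^{e_K}=N_\Phi(\varpi^{e_K}/2)$. Hence $\gamma^{2^s}\to1$ as $s\to\infty$.

We have $\vartheta M=\gamma M$, and $\gamma$ commutes with $V$. We may assume that $M$ is not superspecial. Then
$\gamma\widetilde M=\vartheta\widetilde M=\widetilde M$. The action of $\gamma$ on the plane
$\widetilde M/V\widetilde M$ is linear of $2$-power order. It is therefore unipotent, and its square is trivial
because $p=2$. So $\vartheta^2M=\gamma^2M=M$.
\end{proof}

\subsubsection{}
We can now decide the question for surfaces over $k$.

\begin{proof}[Proof of Theorem~\ref{surfaces}(i)]
A surface that is not supersingular has $p$-rank at least $1$, so it has a CM lifting by
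\cite[Theorem~A]{O}. For a supersingular surface the condition is necessary by
Proposition~\ref{heightfour}.

Each of the two $p$-divisible groups that satisfy the condition belongs to the reduction $B_0$ of a CM abelian
surface. For the superspecial group, take the square of a CM elliptic curve with supersingular reduction. For
$X_{(1,1,0,0)}$, take a surface with multiplication by the maximal order of a quartic CM field in which $p$ is
inert. Complex conjugation is then the square of the Frobenius at $p$, so the Lie type is a rotation of
$(1,1,0,0)$.

Let $B$ be supersingular with $B[p^\infty]\cong B_0[p^\infty]$. For supersingular abelian varieties over $k$,
Tate's theorem gives $\Hom(B_0,B)\otimes_{\ZZ}\Zp=\Hom(B_0[p^\infty],B[p^\infty])$. So there is an isogeny
$B_0\to B$ of degree prime to $p$. Its kernel is \'etale and lifts to the CM lifting of $B_0$. The quotient is a
CM lifting of $B$.
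\end{proof}

\subsection{Prime fields}

We use two facts on a simple abelian variety over $\FF_p$ whose Frobenius $\alpha$ is not real, see \cite{W}.
Its endomorphism algebra is the CM field $L=\QQ(\alpha)$, of degree $2g$. Its rational Dieudonn\'e module is
free of rank one over $L\otimes_{\QQ}\Qp$, and every $\Zp[\alpha,\bar\alpha]$-lattice in it comes from an
isogenous abelian variety over $\FF_p$.

\begin{proof}[Proof of Theorem~\ref{surfaces}(ii)]
Simple superspecial surfaces over $\FF_p$ have CM liftings by \cite[Theorems 1 and~2]{Ya}. Conversely, let
$B/\FF_p$ be simple and supersingular, with a CM lifting as in the statement. Let $M$ be the Dieudonn\'e module
of $B_k$, and suppose that $\vartheta M\neq M$.

The element $\eta=\alpha^2/p$ is a root of unity, and $\eta M=\vartheta M\neq M$. In particular $\alpha$ is not
real, and the CM algebra of the lifting is the quartic field $L=\QQ(\alpha)$. By
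Proposition~\ref{heightfour}, $\eta^2M=M$. So neither $\eta$ nor $-\eta$ is a power of $\eta^2$, and the order
of $\eta$ is divisible by $4$. Hence $L$ contains $\sqrt{-1}$ and is biquadratic.

The CM type of the lifting is then induced from an imaginary quadratic subfield $L'$. The prime $p$ does not
split in $L'$, since $B$ is not ordinary. We apply Proposition~\ref{reduction} with
$K=L'\otimes_{\QQ}\Qp$, embedded in $C$ by the CM type. The reflex norm is the inclusion of $K$ in
$L\otimes_{\QQ}\Qp$. If $K$ is unramified, part (i) gives $V^2M=pM$. If $K$ is ramified, parts (i) and (ii)
give $V^2M=\varpi^2M=pM$. In both cases $\vartheta M=M$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surfaces}(iii)]
Let $\zeta$ be a primitive cube root of unity, and put $\alpha=\zeta\sqrt p$. This is a Weil $p$-number of
degree $4$, with minimal polynomial $x^4+px^2+p^2$. By Honda--Tate theory and the facts above, there is a
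supersingular surface $B_2/\FF_p$ with Frobenius $\alpha$ and Dieudonn\'e module
$$
R=\Zp[\alpha,\bar\alpha]=\Zp[\sqrt p]\oplus\Zp[\sqrt p]\,\alpha .
$$
The element $\alpha^4/p^2=\zeta=\alpha/\sqrt p$ is not in $R$. So $M=R\otimes W$ does not satisfy $V^4M=p^2M$.
Let $E/\FF_p$ be an ordinary elliptic curve, and put $B=B_2\times E^{g-2}$. By
Proposition~\ref{heightfour}, $B_k$ has no CM lifting.
\end{proof}

\end{document}
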